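\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{subproposition}{Proposition}[subsection]
\newtheorem{sublemma}[subproposition]{Lemma}
\theoremstyle{remark}
\newtheorem{chunk}[theorem]{}
\newtheorem{subchunk}[subproposition]{}

\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\pd{\operatorname{pd}}
\def\injdim{\operatorname{inj\,dim}}
\def\m{\mathfrak{m}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\syz{\Omega}

\begin{document}

\title{Subfunctors of $\Ext$, minimal generators, and a short route to regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao, Dey and Dutta characterized regular local rings by means of the subfunctor of $\Ext^1$ formed by the extensions on which the minimal number of generators is additive. We give a short proof of their theorem, in full generality, from textbook commutative algebra. We also give a direct proof of their criterion for a numerical function to define a subfunctor of $\Ext^1$.
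\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring, and write $\mu(-)$ for the minimal number of generators. Every short exact sequence $0\to N\to X\to M\to 0$ of finitely generated modules satisfies $\mu(X)\le\mu(M)+\mu(N)$. When equality holds the sequence is called \emph{$\mu$-additive}, and the classes of such sequences form a subset $\Ext^1_R(M,N)^\mu$ of $\Ext^1_R(M,N)$. What structure does this subset have, and what does it say about $R$?

Dao, Dey and Dutta answered the first question in any exact category.

\begin{theorem}[{\cite[Theorems 1.1 and 4.8]{ddd}}]\label{general}
Let $(\A,\E)$ be an exact category, and let $\phi$ be an integer-valued function on the isomorphism classes of $\A$. Suppose that $\phi(A\oplus C)=\phi(A)+\phi(C)$ for all $A,C$, and that $\phi(B)\le\phi(A)+\phi(C)$ for every $A\rightarrowtail B\twoheadrightarrow C$ in $\E$. Let $\E^\phi\subseteq\E$ consist of the pairs for which equality holds. Then the classes of the pairs in $\E^\phi$ form a subfunctor of $\Ext_\E(-,-)$, and $\E^\phi$ is an exact structure on $\A$.
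\end{theorem}

Their answer to the second question is the main subject of this note. Here $\syz^i$ denotes the $i$-th syzygy in a minimal free resolution.

\begin{theorem}[{\cite[Theorem 1.2]{ddd}}]\label{main}
For a Noetherian local ring $(R,\m,k)$ with $t=\depth R>0$, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is regular.
\item There is an $R$-regular sequence $x_1,\dots,x_{t-1}$ with $\Ext^1_R(k,R/(x_1,\dots,x_{t-1}))^\mu=0$.
\item There is a finitely generated module $M$ with $\pd_RM=t-1$ and $\Ext^1_R(k,M)^\mu=0$.
\item $R$ is Cohen--Macaulay, and there is a finitely generated module $N\ne0$ of finite injective dimension with $\Ext^1_R(\syz^{t-1}k,N)^\mu=0$.
\end{enumerate}
When $t=1$, two more conditions can be added to the list.
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{4}
\item All finitely generated modules $M,N$ satisfy $\Ext^1_R(M,N)^\mu=\m\Ext^1_R(M,N)$.
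\item $R$ is Cohen--Macaulay, and there are Ulrich modules $M\ne0$ and $N$, with $N$ faithful, such that $X$ is Ulrich whenever $0\to N\to X\to M\to0$ is exact.
\end{enumerate}
\end{theorem}

The substance lies in deducing (1) from (3), (4) and (6). In \cite{ddd}, the first and last of these implications rest on the theorems of Dey and Kobayashi on Burch submodules \cite{dk}; the last also uses Striuli's results on extensions \cite{str}. The implication from (4) passes to the completion and counts, by induction on the dimension, the generators of a minimal Cohen--Macaulay approximation of $\syz^{t-1}k$.

We need none of this. The extension defined by a map $f:\syz M\to N$ is $\mu$-additive exactly when $f$ takes values in $\m N$ (Lemma \ref{criterion}). After this observation, each of the three implications takes a few lines.
\begin{itemize}
\item Under (3), $k$ is a direct summand of $M/aM$ for a suitable $M$-regular element $a$.
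\item Under (4), the minimal resolution of $k$ maps onto a Koszul complex in degree $t$, and a homotopy argument gives $\mu(\m)\le t$. The Cohen--Macaulay hypothesis is not used.
\item Under (6), Nakayama's lemma gives $\Hom_R(\syz M,N)=0$, so $M$ is free.
\end{itemize}

Besides \cite{ddd}, the closest earlier work is that of Avramov and Iyengar \cite{ai}. They proved that $\Ext_R(k,M)\to\Ext_R(k,M/\m M)$ is zero when $R$ is not regular and $\pd_RM<\infty$; the case $M=R$ is due to Lescot \cite{les}, and a Gorenstein analogue was recently found by Ferraro \cite{fer}. Together with Lemma \ref{criterion}, their theorem would also give $(3)\Rightarrow(1)$, but it depends on Martsinkovsky's theorem on stable cohomology \cite{mar}. Our argument for this implication is in the spirit of Burch \cite{burch} and, like the one in \cite{ddd}, examines the socle of $M/aM$.

The last step in our proof of $(4)\Rightarrow(1)$ is a case of Dutta's theorem that $R$ is regular if a syzygy of $k$ has a nonzero free summand \cite[Corollary 1.3]{dut}. Ghosh, Gupta and Puthenpurakal \cite{ggp} gave an elementary proof of that theorem, by decomposing the syzygies of $k$ modulo a regular element. We prove the case we need directly, in Lemma \ref{row}. Comparing a resolution with a Koszul complex in top degree is a familiar device from work on the homological conjectures, such as \cite{dut}. Modules of homomorphisms into Ulrich modules have been studied in \cite{kt} and \cite[Section 6]{split}. No result mentioned in these two paragraphs is used in our proofs.

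Section \ref{prelim} lists the standard facts that we do use. Section \ref{numerical} proves Theorem \ref{general}. The two inequalities in that proof already occur in \cite{ddd}; the saving is that the subfunctor is read off from the first one, without the general theory of exact subcategories. Section \ref{special} proves Theorem \ref{main} and is independent of Section \ref{numerical}.

\section{Preliminaries on local rings}\label{prelim}

Throughout, $(R,\m,k)$ is a commutative Noetherian local ring, modules are finitely generated, and $\lambda(-)$ denotes length. Regular sequences lie in $\m$, and $\pd_R0=-\infty$.

\begin{chunk}\label{avoid}
An ideal contained in a finite union of ideals, at most two of which are not prime, is contained in one of them \cite[Lemma 3.3]{eis}.
\end{chunk}

\begin{chunk}\label{proj}
For $M\ne0$, the depth of $M$ is the least $i$ with $\Ext^i_R(k,M)\ne0$, and it equals $\depth R-\pd_RM$ if $\pd_RM<\infty$. The ring $R$ is regular if and only if $\pd_Rk<\infty$. In that case $R$ is Gorenstein, $\m$ is generated by a regular sequence of length $\depth R$, and every module has projective dimension at most $\depth R$. See \cite[Sections 1.2, 1.3, 2.2 and 3.1]{bh}.
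\end{chunk}

\begin{chunk}\label{inj}
If $N\ne0$ has finite injective dimension and $t=\depth R$, then $\injdim_RN=t$ and $\Ext^t_R(k,N)\ne0$ \cite[3.1.14 and 3.1.17]{bh}.
\end{chunk}

\begin{chunk}\label{mult}
Let $R$ be Cohen--Macaulay of dimension one. The multiplicity $e(-)$ is additive on short exact sequences of maximal Cohen--Macaulay modules. Such a module $L$ is \emph{Ulrich} if $\mu(L)=e(L)$. If $k$ is infinite, then $\m$ has a principal reduction $(x)$. The element $x$ is regular on every maximal Cohen--Macaulay module $L$, and $e(L)=\lambda(L/xL)$ \cite[Sections 4.6 and 4.7]{bh}. Thus $L$ is Ulrich if and only if $\m L=xL$.
\end{chunk}

\begin{chunk}\label{flat}
The ring $S=R[X]_{\m[X]}$ is local and faithfully flat over $R$, with maximal ideal $\m S$ and infinite residue field \cite[Section 8.4]{hs}. Consequently $S\otimes_R-$ preserves length, dimension, depth, $\mu$, $e$ and minimal free resolutions, and it commutes with $\Hom$ and with annihilators. In particular, $R$ is regular if $S$ is.
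\end{chunk}

\section{Subfunctors of $\Ext^1$ from numerical functions}\label{numerical}

We follow \cite{buh} for exact categories.

\begin{proof}[Proof of Theorem \ref{general}]
For $\sigma:A\rightarrowtail B\twoheadrightarrow C$ in $\E$, put
\[\delta(\sigma)=\phi(A)+\phi(C)-\phi(B)\ge0.\]
This number is invariant under isomorphism, additive on direct sums, and zero on split pairs. Let $\sigma':A'\rightarrowtail B'\twoheadrightarrow C$ be the pushout of $\sigma$ along a morphism $A\to A'$. By \cite[Proposition 2.12]{buh} there is a pair $A\rightarrowtail B\oplus A'\twoheadrightarrow B'$ in $\E$, so
\[\delta(\sigma)-\delta(\sigma')=\phi(A)+\phi(B')-\phi(B\oplus A')\ge0.\]
Dually, pullbacks do not increase $\delta$. Hence $\E^\phi=\{\sigma:\delta(\sigma)=0\}$ contains the split pairs and is closed under isomorphisms, direct sums, pushouts and pullbacks. Baer sums, negatives and the action of morphisms on $\Ext_\E$ are built from these operations. So $\E^\phi$ defines a subfunctor.

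To see that $\E^\phi$ is an exact structure, it remains to treat compositions. Let $q:B'\to B$ and $p:B\to C$ be admissible epics of $\E^\phi$, with kernels $D$ and $A$, and let $A'$ be the kernel of the admissible epic $pq$ of $\E$. The dual of \cite[Lemma 3.5]{buh} gives a pair $D\rightarrowtail A'\twoheadrightarrow A$ in $\E$. Therefore
\[\phi(B')\le\phi(A')+\phi(C)\le\phi(D)+\phi(A)+\phi(C)=\phi(D)+\phi(B)=\phi(B').\]
So $pq$ is an admissible epic of $\E^\phi$. The case of admissible monics is dual.
\end{proof}

\section{The subfunctor $\Ext^1_R(-,-)^\mu$ and applications}\label{special}

\subsection{A description and two computations}

\begin{subchunk}\label{setup}
Let $0\to\syz M\to P\to M\to0$ be exact, with $P$ free and $\syz M\subseteq\m P$. The pushout along a map $f:\syz M\to N$ is an extension $0\to N\to X_f\to M\to0$, where
\[X_f=(N\oplus P)/\{(f(z),-z):z\in\syz M\}.\]
Write $[f]$ for its class. The map $f\mapsto[f]$ is an $R$-linear surjection $\Hom_R(\syz M,N)\to\Ext^1_R(M,N)$, and $[f]=0$ exactly when $f$ extends to $P$.
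\end{subchunk}

\begin{sublemma}\label{criterion}
The class $[f]$ is $\mu$-additive if and only if $f(\syz M)\subseteq\m N$.
\end{sublemma}

\begin{proof}
Since $\syz M\subseteq\m P$, we have $X_f/\m X_f\cong N/(\m N+f(\syz M))\oplus P/\m P$. The second summand has dimension $\mu(M)$. The first has dimension $\mu(N)$ if and only if $f(\syz M)\subseteq\m N$.
\end{proof}

The next lemma supplies what we need over regular rings.

\begin{sublemma}\label{compute}
\begin{enumerate}[\rm(1)]
\item If $\pd_RM\le1$, then $\Ext^1_R(M,N)^\mu=\m\Ext^1_R(M,N)$ for every $N$.
\item If $x\in\m$ is $N$-regular and $\m N=xN$, then $\Ext^1_R(k,N)^\mu=0$.
\end{enumerate}
\end{sublemma}

\begin{proof}
(1) As $\syz M$ is free, $\Hom_R(\syz M,\m N)=\m\Hom_R(\syz M,N)$. Apply Lemma \ref{criterion}.

(2) By Lemma \ref{criterion}, a $\mu$-additive class comes from a map $f:\m\to N$ with image in $xN$. Write $f(x)=xv$. For $a\in\m$ we get $xf(a)=af(x)=xav$, so $f(a)=av$. Thus $f$ extends to $R$, and $[f]=0$.
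\end{proof}

\subsection{Applications to modules of finite projective or injective dimension}

We begin with finite projective dimension.

\begin{subproposition}\label{finpd}
Let $\depth M=1$ and $\pd_RM<\infty$. If $\Ext^1_R(k,M)^\mu=0$, then $R$ is regular.
\end{subproposition}

\begin{proof}
By \ref{proj} there is a map $f:\m\to M$ with $[f]\ne0$. It is not $\mu$-additive, so by Lemma \ref{criterion} the ideal $f^{-1}(\m M)$ is properly contained in $\m$. By \ref{avoid}, choose $a\in\m$ outside this ideal and outside the associated primes of $M$. Then
\[f(a)\notin\m M\qquad\text{and}\qquad\m f(a)=af(\m)\subseteq aM.\]
So $1\mapsto f(a)$ defines a map $k\to M/aM$ whose composite with $M/aM\to M/\m M$ is nonzero. This composite splits, being a nonzero $k$-linear map out of $k$. Hence $k$ is a direct summand of $M/aM$. As $a$ is $M$-regular, $\pd_R(M/aM)<\infty$. Thus $\pd_Rk<\infty$, and $R$ is regular.
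\end{proof}

For finite injective dimension we first need a lemma. From now on, $(F,\partial)$ is a minimal free resolution of $k$.

\begin{sublemma}\label{row}
Let $g:F_n\to R$ be surjective, and set $I=g\partial(F_{n+1})$. Then $\mu(\m/I)\le n$.
\end{sublemma}

\begin{proof}
We use induction on $n$. If $n=0$, then $g$ is an automorphism of $F_0=R$, and $I=\m$. Let $n>0$ and $I\ne\m$. By Nakayama's lemma there is $x\in\m\setminus(I+\m^2)$. Since $x$ kills $k$, there is a homotopy $s$ on $F$ with $x\cdot\mathrm{id}_F=\partial s+s\partial$. Put $g'=gs:F_{n-1}\to R$ and $I'=g'\partial(F_n)$. On $F_n$ we have $xg=g\partial s+g'\partial$, and $g$ is surjective, so
\[x\in I+I'\qquad\text{and}\qquad I'\subseteq I+(x).\]
If $g'$ were not surjective, minimality of $F$ would give $I'\subseteq\m^2$, contrary to the choice of $x$. So $\mu(\m/I')\le n-1$ by induction, and the second inclusion gives $\mu(\m/I)\le n$.
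\end{proof}

\begin{subproposition}\label{finid}
Let $t=\depth R>0$, and let $N\ne0$ have finite injective dimension. If $\Ext^1_R(\syz^{t-1}k,N)^\mu=0$, then $R$ is regular.
\end{subproposition}

\begin{proof}
Let $\mathbf x$ be a regular sequence of length $t$, so that its Koszul complex $K$ resolves $R/(\mathbf x)$. As $R/(\mathbf x)$ has depth zero, there is an embedding $k\to R/(\mathbf x)$. Lift it to a chain map $F\to K$, and let $g:F_t\to K_t=R$ be the component in degree $t$. Then $g\partial=0$, since $K_{t+1}=0$.

By \ref{inj} we have $\Ext^{t+1}_R(-,N)=0$, so the induced map $\Ext^t_R(R/(\mathbf x),N)\to\Ext^t_R(k,N)$ is surjective. Its target is nonzero, again by \ref{inj}. Hence some $h:R\to N$ gives a cocycle $hg:F_t\to N$ with nonzero class in $\Ext^t_R(k,N)=\Ext^1_R(\syz^{t-1}k,N)$. In the notation of \ref{setup}, this is the class of the induced map $\syz^tk=F_t/\partial F_{t+1}\to N$. It is not $\mu$-additive, so $hg(F_t)\not\subseteq\m N$ by Lemma \ref{criterion}. Therefore $g$ is surjective. Lemma \ref{row}, with $I=0$, now gives $\mu(\m)\le t\le\dim R$. So $R$ is regular.
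\end{proof}

\subsection{An application to Ulrich modules}

\begin{subproposition}\label{ulrich}
Let $R$ be Cohen--Macaulay of dimension one. Let $M\ne0$ and $N$ be Ulrich, with $N$ faithful. If the middle term of every exact sequence $0\to N\to X\to M\to0$ is Ulrich, then $R$ is regular.
\end{subproposition}

\begin{proof}
Every such sequence is $\mu$-additive, because $\mu(X)=e(X)=e(M)+e(N)=\mu(M)+\mu(N)$. By Lemma \ref{criterion},
\[\Hom_R(\syz M,N)=\Hom_R(\syz M,\m N).\]
This equality and the assumptions in the first two sentences of the statement survive the extension in \ref{flat}, and they are all that we use below. So we may assume that $k$ is infinite, and choose $x$ as in \ref{mult}.

Now $\m N=xN$ and $x$ is $N$-regular, so every map $\syz M\to N$ is $x$ times another such map. Nakayama's lemma gives $\Hom_R(\syz M,N)=0$. Since $N$ is faithful, $R$ embeds in a finite direct sum of copies of $N$. So does $\syz M$, being a submodule of a free module. Hence $\syz M=0$, that is, $M$ is free. As $M\ne0$ and $\m M=xM$, we get $\m=(x)$, and $R$ is regular.
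\end{proof}

We can now assemble the implications.

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$: Write $\m=(x_1,\dots,x_t)$ with $x_1,\dots,x_t$ a regular sequence. Apply Lemma \ref{compute}(2) with $N=R/(x_1,\dots,x_{t-1})$ and $x=x_t$.

$(2)\Rightarrow(3)$: The Koszul complex shows that $\pd_RR/(x_1,\dots,x_{t-1})=t-1$.

$(3)\Rightarrow(1)$: By \ref{proj}, $\depth M=1$, so Proposition \ref{finpd} applies.

$(1)\Rightarrow(4)$: The ring $R$ is Gorenstein; take $N=R$. As $\pd_R\syz^{t-1}k\le1$, Lemma \ref{compute}(1) gives $\Ext^1_R(\syz^{t-1}k,R)^\mu=\m\Ext^t_R(k,R)=0$.

$(4)\Rightarrow(1)$: This is Proposition \ref{finid}.

Now let $t=1$.

$(1)\Rightarrow(5)$: Every module has projective dimension at most one, so Lemma \ref{compute}(1) applies.

$(5)\Rightarrow(2)$: We have $\Ext^1_R(k,R)^\mu=\m\Ext^1_R(k,R)=0$, which is (2) for the empty sequence.

$(1)\Rightarrow(6)$: Take $M=N=R$. Then $X\cong R^2$, and free modules are Ulrich because $e(R)=1$.

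$(6)\Rightarrow(1)$: This is Proposition \ref{ulrich}.
\end{proof}

\end{document}
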